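\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\data}{\mathit{data}}
\newcommand{\vla}{v^\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Very weak solutions via Lipschitz projection]{Very weak solutions to parabolic double-phase systems via Lipschitz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

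\begin{abstract}
We give a short proof of the theorem of Kim and S\"arki\"o on the self-improving integrability of very weak solutions to degenerate parabolic double-phase systems. On each time slice, our test function is the $L^2$-projection of the localized solution onto the functions with a given Lipschitz constant. The proof needs no intrinsic cylinders, Whitney covering, phase analysis or reverse H\"older inequality.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns parabolic systems of double-phase type, modelled on
\[
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F).
\]
They are posed in $\Om_T=\Om\times(0,T)$, with $\Om\subset\RR^n$ a bounded domain and $n\ge2$. The weak formulation makes sense for some functions of infinite energy. Kim and S\"arki\"o \cite{KS} showed that a solution which misses the energy space by a small enough margin in fact belongs to it locally. Our aim is a short and self-contained proof of their result.

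Gradient estimates for these systems usually rest on two techniques. The time derivative and the diffusion scale differently, and this is handled by the intrinsic cylinders of DiBenedetto \cite{DiB}, which Kinnunen and Lewis \cite{KL1} adapted to higher integrability. The growth of the diffusion changes with $a$, and this is handled by the phase analysis of Colombo and Mingione \cite{CM}. Kim, Kinnunen and Moring \cite{KKM} combined the two for weak solutions. H\"ast\"o and Ok \cite{HO} later treated weak solutions with a single family of intrinsic cylinders. We use neither technique.

We work with the system
\begin{equation}\label{system}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T,
\end{equation}
where $z=(x,t)$ and $u$ takes values in $\RR^N$, $N\ge1$. For $s\ge0$ set
\[
H(z,s)=s^p+a(z)s^q\quad\text{and}\quad h(z,s)=s^{p-1}+a(z)s^{q-1}.
\]
The Carath\'eodory field $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ is required to satisfy
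\begin{equation}\label{structure}
\mA(z,\xi)\cdot\xi\ge L_1H(z,|\xi|)\quad\text{and}\quad|\mA(z,\xi)|\le L_2h(z,|\xi|)
\end{equation}
with $0<L_1\le L_2<\infty$, and $F$ is measurable with $H(z,|F|)\in L^1(\Om_T)$. The coefficient $a\ge0$ is bounded and measurable, and for some $\alpha\in(0,1]$ and $[a]_\alpha>0$,
\begin{equation}\label{holder}
|a(x,t)-a(y,t)|\le[a]_\alpha|x-y|^\alpha\quad\text{for }x,y\in\Om,\ t\in(0,T).
\end{equation}
The exponents lie in the range
\begin{equation}\label{range}
2<p<q<p+\frac{2\alpha}{n+2}.
\end{equation}

\begin{definition}
Let $\de\in(0,1)$. We call $u\in L^1(0,T;W^{1,1}(\Om,\RR^N))$ a very weak solution to \eqref{system} with integrability deficit $\de$ if $H(z,|\na u|)^\de\in L^1(\Om_T)$ and \eqref{system} holds in the sense of distributions.
\end{definition}

We abbreviate $\data=(n,N,p,q,L_1,L_2)$.

\begin{theorem}\label{main}
Assume \eqref{structure}--\eqref{range}. There is $\de_0=\de_0(\data)\in(0,1)$, with $2-q(1-\de_0)>0$, that has the following property. Let $u\in L^\infty(0,T;L^2(\Om,\RR^N))$ be a very weak solution to \eqref{system} with integrability deficit $\de\in(\de_0,1)$. Then
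\begin{equation}\label{main_est}
\begin{split}
&\fint_{Q_R(z_0)}H(z,|\na u|)\,dz\\
&\qquad\le c\left(\fint_{Q_{2R}(z_0)}\bigl(H(z,|\na u|)^\de+H(z,|F|)\bigr)\,dz+1\right)^{1+\frac{q(1-\de)}{2-q(1-\de)}}
\end{split}
\end{equation}
whenever $Q_{2R}(z_0)\subset\Om_T$ and $0<R<R_0$. Here $c=c(\data,\|a\|_{L^\infty(\Om_T)})$, and $R_0\in(0,1)$ depends only on $n,p,q,\alpha,[a]_\alpha$ and $\|u\|_{L^\infty(0,T;L^2(\Om,\RR^N))}$.
\end{theorem}

This contains \cite[Theorem~1.2]{KS}. There $a$ is also H\"older continuous in time, $u$ is continuous in time with values in $L^2$, and $c$ and $R_0$ may depend in addition on integrals of $\na u$ and $F$.

For elliptic systems with $p$-growth, results of this kind are due to Iwaniec and Sbordone \cite{IS} and to Lewis \cite{Lewis}. Lewis tested the system with a Lipschitz truncation in the sense of Acerbi and Fusco \cite{AF} and integrated over the truncation level. Baasandorj, Byun and Kim \cite{BBK} treated elliptic double-phase systems. The parabolic theorem with $p$-growth is due to Kinnunen and Lewis \cite{KL2}; see \cite{KK} for a recent refinement. Their truncation is built on an intrinsic Whitney covering in space-time, and the construction was developed further in \cite{DSSV,KKS}. The proof in \cite{KS} follows this line. It uses a covering with two kinds of cylinders, proves a reverse H\"older inequality in each phase, and concludes with a stopping time argument.

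The truncation is built in space-time in order to control the term containing $u_t$. We control that term by convexity instead. On each time slice we replace the localized solution $v$ by the function $\vla$ nearest to it in $L^2(\RR^n)$ among those with Lipschitz constant at most a multiple of $\la$. A projection onto a convex set is the gradient of a convex functional, so the term with the time derivative takes only a few lines (Lemma~\ref{lem_time}). The main point is that $\vla$ is a true Lipschitz truncation: it equals $v$ unless some average of $|\na v|$ exceeds $\la$ (Proposition~\ref{prop_trunc}). Moreover, only balls of radius $O(\la^{-2/(n+2)})$ are involved. On such balls $H(\cdot,\la)$ is comparable to a constant, so the phases need not be separated. We arrive at one energy inequality, Lemma~\ref{lem_level}, from which both the finiteness of the energy and the estimate \eqref{main_est} follow.

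The projection itself has been studied by Buccheri, Leonori and Rossi \cite{BLR}, but we are not aware of its use as a Lipschitz truncation. The convexity behind Lemma~\ref{lem_time} goes back to Moreau \cite{Moreau}, and its use with time differences is as in Alt and Luckhaus \cite{AL}. The weighted means on time slices are those of Giaquinta and Struwe \cite{GS}. Integration over the level is taken from \cite{Lewis}; see also Faraco and Zhong \cite{FZ}, who used it to avoid Gehring's lemma for quasiregular mappings. In Lemma~\ref{lem_interp} the oscillation of $a$ is treated as in \cite{KKM,KS}. Only textbook results are used without proof.

We close with a comment on the range of $q$. The strictness of the upper bound in \eqref{range} serves only to ensure \eqref{small} below. If $q=p+\frac{2\alpha}{n+2}$ and $u\in C([0,T];L^2(\Om,\RR^N))$, then \eqref{small} still holds for small $R$, because the functions $|u(\cdot,t)|^2$ are uniformly integrable. Hence \eqref{main_est} also holds in this borderline case, with $R_0$ depending on $u$.

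\section{Preliminaries and setup of the proof}

\subsection{Notation}
For $z_0=(x_0,t_0)$ we write
\[
Q_\rho(z_0)=B_\rho(x_0)\times I_\rho(t_0),\qquad I_\rho(t_0)=(t_0-\rho^2,t_0+\rho^2),
\]
and we omit the center when it is the origin. The average of $f$ over $E$ is $(f)_E=\fint_Ef$. We write $u(t)=u(\cdot,t)$, and $\|\cdot\|_2$ is the norm of $L^2(\RR^n)$. Unless stated otherwise, $c$ denotes a constant that depends only on $\data$. In particular, it does not depend on $\de$.

\subsection{Setup of the proof}\label{sec_setup}
Put $\ep=q(1-\de)$. We assume throughout that $\ep\le\frac4{n(n+2)}$. By \eqref{range}, this gives
\begin{equation}\label{eps}
\ep\le\frac12\quad\text{and}\quad q-p+\ep\le\frac2n.
\end{equation}
The only other restriction on $\ep$ appears in Lemma~\ref{lem_finite}. By \eqref{range}, we can choose $R_0$, with the dependence stated in Theorem~\ref{main}, so that
\begin{equation}\label{small}
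[a]_\alpha R^{\alpha-\frac{(n+2)(q-p)}2}\esssup_{t\in I_{2R}(t_0)}\|u(t)\|_{L^2(B_{2R}(x_0))}^{q-p}\le1
\end{equation}
whenever $Q_{2R}(z_0)\subset\Om_T$ and $R<R_0$.

Replace $u$ by $R^{-1}u(x_0+Rx,t_0+R^2t)$, and evaluate $a$, $\mA$ and $F$ at $(x_0+Rx,t_0+R^2t)$. This preserves \eqref{system}, \eqref{structure} and both sides of \eqref{main_est}, and it multiplies $[a]_\alpha$ by $R^\alpha$. We may therefore assume that $Q_{2R}(z_0)=Q_2$. Then \eqref{small} reads
\begin{equation}\label{normal}
[a]_\alpha M^{q-p}\le1,\qquad M=\esssup_{t\in I_2}\|u(t)\|_{L^2(B_2)}.
\end{equation}
We assume $M>0$, since otherwise there is nothing to prove. Set
\[
Y=\iint_{Q_2}\bigl(|\na u|^{p-\ep}+a|\na u|^{q-\ep}\bigr)\,dz,\qquad W=\iint_{Q_2}\bigl(H(z,|F|)+1\bigr)\,dz.
\]
Since $H(z,s)^{1-\de}\le(1+\|a\|_\infty)s^\ep$ for $s\ge1$, we have
\begin{equation}\label{Y}
Y\le(1+\|a\|_\infty)\iint_{Q_2}\bigl(H(z,|\na u|)^\de+1\bigr)\,dz<\infty.
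\end{equation}
In particular, the system takes the form
\begin{equation}\label{flux}
u_t=\dv G,\qquad G=\mA(z,\na u)-|F|^{p-2}F-a|F|^{q-2}F\in L^1(Q_2).
\end{equation}

Let $1\le\rho_1<\rho_2\le2$ and $d=\rho_2-\rho_1$. Take $\phi\in C_0^\infty(B_{\rho_2})$ and $\zeta\in C_0^\infty(I_{\rho_2})$ with values in $[0,1]$, equal to $1$ on $B_{\rho_1}$ and $I_{\rho_1}$ respectively, and with $|\na\phi|,|\zeta'|\le2/d$. The function $\eta=(\phi\zeta)^{q/2}\in C_0^1(Q_{\rho_2})$ satisfies
\begin{equation}\label{cutoff}
|\na\eta|,\,|\eta_t|\le\frac qd\,\eta^{1-\frac2q}.
\end{equation}
We localize the solution by setting
\[
\bar u(t)=\frac{\int_{B_2}u(x,t)\phi^q\,dx}{\int_{B_2}\phi^q\,dx},\qquad v=\eta(u-\bar u).
\]
Products with $\eta$ or its derivatives are extended by zero to $\RR^{n+1}$. For a.e.\ $t$,
\begin{equation}\label{mean}
\int_{\RR^n}\eta v\,dx=0\quad\text{and}\quad\|v(t)\|_2\le M,
\end{equation}
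where the bound follows from $\|v(t)\|_2^2=\int v\cdot\eta u\,dx$. Testing \eqref{flux} with $\phi^q$ times a function of $t$ shows that $\bar u\in W^{1,1}(I_2,\RR^N)$ and $|\bar u'(t)|\le cd^{-1}\int_{B_2}|G(t)|\,dx$. Consequently,
\begin{equation}\label{eq_v}
v_t=\dv(\eta G)-G\na\eta+\Theta,\qquad\Theta=\eta_t(u-\bar u)-\eta\bar u',
\end{equation}
in the sense of distributions in $\RR^{n+1}$, and
\begin{equation}\label{Theta}
\int_\RR\|\Theta(t)\|_2\,dt\le\frac cd\bigl(M+\|G\|_{L^1(Q_2)}\bigr).
\end{equation}
The lower order terms are collected in
\[
g=|F|+\frac qd|u-\bar u|,\qquad X(\rho_1,\rho_2)=\iint_{Q_{\rho_2}}\bigl(H(z,g)+1\bigr)\,dz.
\]

\subsection{Auxiliary lemmas}
We use two standard forms of the Poincar\'e inequality. If $x$ is a Lebesgue point of $U\in W^{1,1}(\RR^n)$, then
\begin{equation}\label{poincare}
\fint_{B_\rho(x)}|U-U(x)|\,dy\le c(n)\rho\sup_{0<s\le\rho}\fint_{B_s(x)}|\na U|\,dy,
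\end{equation}
as one sees by summing the Poincar\'e inequality over the balls $B_{2^{-j}\rho}(x)$. If $1\le\rho\le2$, $1\le s\le q$ and $U\in W^{1,1}(B_\rho,\RR^N)$ has mean zero, then
\begin{equation}\label{sobolev}
\|U\|_{L^{sn/(n-1)}(B_\rho)}\le c(n,N,q)\|\na U\|_{L^s(B_\rho)}.
\end{equation}
This follows, with a constant uniform in $s$, from the Poincar\'e inequality and the embedding $W^{1,1}\subset L^{n/(n-1)}$ applied to $|U|^s$.

The first lemma bounds the lower order terms by means of
\[
S(\rho)=\esssup_{t\in I_\rho}\int_{B_\rho}|u(t)-(u(t))_{B_\rho}|^2\,dx\le M^2.
\]

\begin{lemma}\label{lem_interp}
We have $X(\rho_1,\rho_2)\le cd^{-q}\,Y\,S(\rho_2)^{\ep/2}+cW$.
\end{lemma}

\begin{proof}
For a.e.\ $t\in I_{\rho_2}$, write $B=B_{\rho_2}$, $U=u(t)-(u(t))_B$ and $a_0=\inf_Ba(\cdot,t)$. We have $|\bar u(t)-(u(t))_B|\le c\int_B|U|\,dx$, and $a(\cdot,t)\le a_0+4[a]_\alpha$ in $B$. Hence
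\begin{equation}\label{split}
\int_BH(z,|u-\bar u|)\,dx\le c\int_B\bigl(|U|^p+a_0|U|^q+[a]_\alpha|U|^q\bigr)\,dx.
\end{equation}
Let $1\le s\le q$ and $0<\beta\le\frac2n$. Then $\frac2{2-\beta}\le\frac n{n-1}$, so H\"older's inequality and \eqref{sobolev} give
\[
\int_B|U|^{s+\beta}\,dx\le\|U\|_{L^2(B)}^\beta\left(\int_B|U|^{\frac{2s}{2-\beta}}\,dx\right)^{\frac{2-\beta}2}\le c\|U\|_{L^2(B)}^\beta\int_B|\na u|^s\,dx.
\]
By \eqref{eps}, we may apply this to the three terms in \eqref{split} with $(s,\beta)$ equal to $(p-\ep,\ep)$, $(q-\ep,\ep)$ and $(p-\ep,q-p+\ep)$. Since $a_0\le a$, and $[a]_\alpha\|U\|_{L^2(B)}^{q-p}\le1$ by \eqref{normal}, we obtain
\[
\int_BH(z,|u-\bar u|)\,dx\le cS(\rho_2)^{\ep/2}\int_B\bigl(|\na u|^{p-\ep}+a|\na u|^{q-\ep}\bigr)\,dx.
\]
Integrate in $t$ and use $H(z,g)\le cH(z,|F|)+cd^{-q}H(z,|u-\bar u|)$.
\end{proof}

The second is the usual absorption lemma \cite[Lemma~6.1]{Giusti}.

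\begin{lemma}\label{lem_iter}
Let $A,B\ge0$ and $\kappa>0$, and let $\mathcal E:[1,\frac32]\to[0,\infty)$ be bounded. If
\[
\mathcal E(\rho_1)\le\tfrac12\mathcal E(\rho_2)+A(\rho_2-\rho_1)^{-\kappa}+B\quad\text{for all }1\le\rho_1<\rho_2\le\tfrac32,
\]
then $\mathcal E(1)\le c(\kappa)(A+B)$.
\end{lemma}

\section{Caccioppoli inequality}
The goal of this section is to show that $u$ has finite energy in $Q_{3/2}$ and satisfies the usual Caccioppoli inequality there. Until finiteness is known, we work with a truncated energy and a tail,
\begin{align*}
J(\la,\rho)&=\iint_{Q_\rho}h(z,|\na u|)\min\{|\na u|,\la\}\,dz,\\
D(\la,\rho)&=\la\iint_{Q_\rho\cap\{|\na u|>\la\}}h(z,|\na u|)\,dz,
\end{align*}
where $\la>0$ and $1\le\rho\le2$. Fubini's theorem and the inequality $\min\{s,\la\}\le s^{1-\ep}\la^\ep$ give
\begin{equation}\label{JD}
\int_0^\la D(s,\rho)\,\frac{ds}s=J(\la,\rho)\le\la^\ep Y.
\end{equation}

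\subsection{Lipschitz truncation}
For $\mu>0$, let $\mK_\mu$ be the set of functions in $L^2(\RR^n,\RR^N)$ whose components are $\mu$-Lipschitz. It is closed and convex, so every $V\in L^2(\RR^n,\RR^N)$ has a unique nearest point $w=P_\mu V$ in $\mK_\mu$. The map $P_\mu$ is $1$-Lipschitz in $L^2$, and
\begin{equation}\label{VI}
\int_{\RR^n}(V-w)\cdot(w-\varphi)\,dx\ge0\quad\text{for all }\varphi\in\mK_\mu.
\end{equation}
Since $0\in\mK_\mu$ and $C_0^\infty$ is dense in $L^2$, we also have
\begin{equation}\label{conv}
\|P_\mu V-V\|_2\le\|V\|_2\quad\text{and}\quad\lim_{\mu\to\infty}\|P_\mu V-V\|_2=0.
\end{equation}

\begin{proposition}\label{prop_trunc}
There are $c=c(n,N)$ and $\gamma=\gamma(n)\in(0,1)$ with the following property. Let $V\in W^{1,1}(\RR^n,\RR^N)$ with $\|V\|_2\le M$, and put $w=P_\mu V$ and $r=(M/\mu)^{\frac2{n+2}}$.
\begin{enumerate}
\item[\textup{(L1)}] We have $|w|\le c\mu r$ and $|\na w|\le c\mu$.
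\item[\textup{(L2)}] For a.e.\ $x$ with $w(x)\ne V(x)$, there is $\rho\in(0,cr]$ such that
\[
\fint_{B_\rho(x)}|\na V|\,dy\ge4\gamma\mu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The projection acts on each component separately, so we may assume $N=1$. The choice $\varphi=0$ in \eqref{VI} gives $\|w\|_2\le M$. If $|w(x)|=m$, then $|w|\ge m/2$ on a ball of radius $m/(2\mu)$. Thus $m^{n+2}\le cM^2\mu^n=c(\mu r)^{n+2}$, and (L1) follows.

For (L2), consider a Lebesgue point of $V$ at which $w\ne V$. After a translation and a change of sign, it is the origin and $w(0)>V(0)$. Put
\[
b=\max\{V(0),\,w(0)-\mu r\}<w(0).
\]
By (L1), we have $w-b\le c\mu r$. Hence the closed set $\{x:w(x)-b\ge\frac\mu2|x|\}$ lies in $B_{cr}$, and it contains a neighborhood of the origin. Let $y$ be a point of this set with the largest norm, and put $\ell=|y|\in(0,cr]$. By maximality and continuity,
\begin{equation}\label{farthest}
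w(y)-b=\frac{\mu\ell}2\qquad\text{and}\qquad w(x)-b<\frac\mu2|x|\quad\text{for }|x|>\ell.
\end{equation}
We cut off the part of $w$ that lies above a cone with vertex over $y$, namely
\[
\psi(x)=\bigl(w(x)-b-\mu|x-y|\bigr)_+.
\]
Since $w$ is $\mu$-Lipschitz, the equality in \eqref{farthest} gives $\psi\le\mu\ell/2$ everywhere and $\psi\ge\mu\ell/4$ in $B_{\ell/8}(y)$. If $|x|\ge2\ell$, then $|x-y|\ge|x|/2$, and the inequality in \eqref{farthest} gives $\psi(x)=0$. In particular,
\[
w-\psi=\min\{w,\,b+\mu|\cdot-y|\}
\]
belongs to $\mK_\mu$, and \eqref{VI} yields $\int(V-w)\psi\,dx\ge0$. As $b\ge V(0)$, it follows that
\begin{align*}
\Bigl(\frac{\mu\ell}4\Bigr)^2|B_{\ell/8}|\le\int_{\RR^n}\psi^2\,dx&\le\int_{\RR^n}(w-b)\psi\,dx\\
&\le\int_{\RR^n}(V-b)\psi\,dx\le\frac{\mu\ell}2\int_{B_{2\ell}}|V-V(0)|\,dx.
\end{align*}
By \eqref{poincare}, we conclude that $\mu\le c(n)\sup_{0<\rho\le2\ell}\fint_{B_\rho}|\na V|\,dx$. This proves (L2).
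\end{proof}

We now truncate the function $v$ of Section~\ref{sec_setup}. For
\begin{equation}\label{level}
\la\ge Md^{-\frac{n+2}2},
\end{equation}
define
\[
\vla(t)=P_{\la/\gamma}\,v(t),\qquad r_\la=(M/\la)^{\frac2{n+2}}\le d.
\]
Since the projection is $1$-Lipschitz in $L^2$ and fixes $0$, this defines a function $\vla\in L^2(\RR^{n+1},\RR^N)$. By \eqref{mean}, Proposition~\ref{prop_trunc} applies for a.e.\ $t$, with $r\le r_\la$. From (L1) and \eqref{cutoff} we get
\begin{equation}\label{lip}
d^{-1}|\vla|+|\na\vla|+|\na(\eta\vla)|\le c\la.
\end{equation}

\subsection{Estimate on the bad set}
The bad set is
\[
Z_\la=\{z\in Q_{\rho_2}:\vla(z)\ne v(z)\}.
\]
Let $f=\max\{|\na u|,g\}$ in $Q_{\rho_2}$ and $f=0$ elsewhere. Then $|\na v|\le2f$ in $\RR^{n+1}$, and $|G|\le ch(z,f)$ in $Q_{\rho_2}$.

\begin{lemma}\label{lem_bad}
If $\la$ satisfies \eqref{level}, then
\[
\la\iint_{Z_\la}h(z,f)\,dz\le cD(\la,\rho_2)+cX(\rho_1,\rho_2).
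\]
\end{lemma}

\begin{proof}
We first argue for a.e.\ fixed $t$. By (L2), a.e.\ $x$ with $(x,t)\in Z_\la$ is the center of a ball $B$ of radius at most $cr_\la$ with $\fint_Bf\,dy\ge2\la$. For this ball,
\[
\la|B|\le\int_{B\cap\{f>\la\}}f\,dy.
\]
Since $M/\la\le1$, it follows from \eqref{holder}, \eqref{range} and \eqref{normal} that
\[
|a(x,t)-a(y,t)|\le c[a]_\alpha(M/\la)^{\frac{2\alpha}{n+2}}\le c[a]_\alpha(M/\la)^{q-p}\le c\la^{p-q}
\]
for $y\in5B\cap B_2$. For such $y$, the values $H(y,t,\la)$ and $H(x,t,\la)$ are thus comparable. Therefore
\[
\int_{5B\cap B_2}H(y,t,\la)\,dy\le c\int_{B\cap\{f>\la\}}h(y,t,\la)f\,dy\le c\la\int_{B\cap\{f>\la\}}h(y,t,f)\,dy,
\]
where the last step holds because $h(z,s)/s$ increases with $s$. By Vitali's lemma, there are countably many disjoint balls $B$ of this kind such that the balls $5B$ cover almost all of the slice of $Z_\la$. Summing over them and then integrating in $t$, we find
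\[
\iint_{Z_\la}H(z,\la)\,dz\le c\la\iint_{\{f>\la\}}h(z,f)\,dz.
\]
Since $\la h(z,f)\le H(z,\la)$ where $f\le\la$, this implies
\[
\la\iint_{Z_\la}h(z,f)\,dz\le c\la\iint_{\{f>\la\}}h(z,f)\,dz.
\]
The set where $f=|\na u|$ contributes at most $cD(\la,\rho_2)$ to the right-hand side. Where $f=g>\la$, we have $\la h(z,f)\le H(z,g)$.
\end{proof}

\subsection{Time-slice estimate}
By the definition of the projection,
\begin{equation}\label{Phi}
\begin{split}
\Phi_\la(t)&:=\tfrac12\|v(t)\|_2^2-\tfrac12\|v(t)-\vla(t)\|_2^2\\
&\phantom{:}=\max_{\varphi\in\mK_{\la/\gamma}}\int_{\RR^n}\bigl(v(t)\cdot\varphi-\tfrac12|\varphi|^2\bigr)\,dx,
\end{split}
\end{equation}
and the maximum is attained at $\vla(t)$. Note that $0\le\Phi_\la\le M^2$ and that $\Phi_\la$ vanishes outside $I_2$.

\begin{lemma}\label{lem_time}
If $\la$ satisfies \eqref{level}, then for a.e.\ $\tau\in\RR$,
\[
\Phi_\la(\tau)+\iint_{\{t<\tau\}}G\cdot\na(\eta\vla)\,dz\le\iint_{\{t<\tau\}}\Theta\cdot\vla\,dz.
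\]
\end{lemma}

\begin{proof}
For $\sigma>0$, let $[U]_\sigma(t)=\fint_{t-\sigma}^tU(s)\,ds$ denote the Steklov average. By \eqref{eq_v}, for a.e.\ $t$ we have
\[
\frac{v(t)-v(t-\sigma)}\sigma=\dv[\eta G]_\sigma(t)+[\Theta-G\na\eta]_\sigma(t)
\]
in the sense of distributions in $\RR^n$. The functions in this identity are integrable and have compact support. By mollification, it can therefore be tested with any Lipschitz function, and in particular with $\vla(t)$. Moreover, $\vla(t)$ is the maximizer in \eqref{Phi} at time $t$ and a competitor at time $t-\sigma$. Hence
\begin{align*}
\frac{\Phi_\la(t)-\Phi_\la(t-\sigma)}\sigma&\le\int_{\RR^n}\frac{v(t)-v(t-\sigma)}\sigma\cdot\vla(t)\,dx\\
&=\int_{\RR^n\times\{t\}}\bigl(-[\eta G]_\sigma\cdot\na\vla+[\Theta-G\na\eta]_\sigma\cdot\vla\bigr)\,dx.
\end{align*}
Integrate over $t<\tau$ and let $\sigma\to0$. The left-hand side becomes $\fint_{\tau-\sigma}^\tau\Phi_\la\,dt$, which tends to $\Phi_\la(\tau)$ for a.e.\ $\tau$. On the right-hand side, the Steklov averages converge in $L^1(\RR^{n+1})$, while $\vla$ and $\na\vla$ are bounded and independent of $\sigma$. The claim follows.
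\end{proof}

\subsection{Proof of the Caccioppoli inequality}
Combining the last two lemmas produces the error term
\[
e(\la)=\int_\RR\|\Theta(t)\|_2\,\|\vla(t)-v(t)\|_2\,dt.
\]
By \eqref{mean}, \eqref{Theta}, \eqref{conv} and dominated convergence, for fixed $\rho_1$ and $\rho_2$ it satisfies
\begin{equation}\label{error}
e(\la)\le\frac{cM}d\bigl(M+\|G\|_{L^1(Q_2)}\bigr)\quad\text{and}\quad\lim_{\la\to\infty}e(\la)=0.
\end{equation}

\begin{lemma}\label{lem_level}
There is $c_*=c_*(\data)$ such that
\[
\esssup_{\tau\in\RR}\Phi_\la(\tau)+J(\la,\rho_1)\le c_*\bigl(D(\la,\rho_2)+X(\rho_1,\rho_2)+e(\la)\bigr)
\]
whenever $1\le\rho_1<\rho_2\le2$ and $\la$ satisfies \eqref{level}.
\end{lemma}

\begin{proof}
We estimate the integrals in Lemma~\ref{lem_time}. Almost everywhere in $Q_{\rho_2}\setminus Z_\la$ we have $\na\vla=\na v$, and thus
\[
\na(\eta\vla)=\eta^2\na u+2\eta(u-\bar u)\otimes\na\eta.
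\]
On this set, \eqref{structure} and \eqref{cutoff} give
\begin{align*}
G\cdot\na(\eta\vla)&\ge L_1\eta^2H(z,|\na u|)-\eta^2h(z,g)|\na u|\\
&\qquad-2\eta^{2/q'}\bigl(L_2h(z,|\na u|)+h(z,g)\bigr)g\\
&\ge\tfrac12L_1\eta^2H(z,|\na u|)-cH(z,g).
\end{align*}
Here we used Young's inequality with the conjugate pairs $(p,p')$ and $(q,q')$, together with $\eta^{2p'/q'}\le\eta^2$. In $Z_\la$ we have $|G\cdot\na(\eta\vla)|\le c\la h(z,f)$ by \eqref{lip}.

In the integral containing $\Theta$, replacing $\vla$ by $v$ costs at most $e(\la)$. The term with $\bar u'$ then vanishes by \eqref{mean}, so that for a.e.\ $t\in I_{\rho_2}$,
\[
\int_{\RR^n}\Theta\cdot v\,dx=\int_{\RR^n}\eta\eta_t|u-\bar u|^2\,dx\le\int_{B_{\rho_2}}g^2\,dx\le\int_{B_{\rho_2}}\bigl(H(z,g)+1\bigr)\,dx.
\]
Altogether, for a.e.\ $\tau\in\RR$,
\begin{align*}
&\Phi_\la(\tau)+\frac{L_1}2\iint_{(Q_{\rho_1}\setminus Z_\la)\cap\{t<\tau\}}H(z,|\na u|)\,dz\\
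&\qquad\le c\la\iint_{Z_\la}h(z,f)\,dz+cX(\rho_1,\rho_2)+e(\la).
\end{align*}
Both terms on the left are nonnegative. We take the essential supremum of the first, and we choose $\tau>4$ in the second. Since
\[
J(\la,\rho_1)\le\iint_{Q_{\rho_1}\setminus Z_\la}H(z,|\na u|)\,dz+\la\iint_{Z_\la}h(z,f)\,dz,
\]
Lemma~\ref{lem_bad} completes the proof.
\end{proof}

We can now fix $\de_0=\de_0(\data)$ by setting
\begin{equation}\label{delta0}
K=\max\Bigl\{2^{\frac{n+2}2},\,\exp(2^{q+1}c_*)\Bigr\},\qquad q(1-\de_0)=\min\Bigl\{\frac4{n(n+2)},\,\frac{\log2}{\log K}\Bigr\}.
\end{equation}
For $\de\in(\de_0,1)$ we then have \eqref{eps} and $K^\ep\le2$.

\begin{lemma}\label{lem_finite}
If $\de\in(\de_0,1)$, then $H(z,|\na u|)\in L^1(Q_{3/2})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_level}, Lemma~\ref{lem_interp} and \eqref{error}, there is a finite number $C$, depending on the solution but not on $\la$, $\rho_1$ or $\rho_2$, such that
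\[
J(\la,\rho_1)\le c_*D(\la,\rho_2)+Cd^{-q}
\]
under the condition \eqref{level}. Average this inequality over the levels in $[\la,K\la]$ with respect to $ds/s$. Since $J$ increases with the level, \eqref{JD} and \eqref{delta0} give
\begin{equation}\label{step}
J(\la,\rho_1)\le\frac{c_*}{\log K}J(K\la,\rho_2)+Cd^{-q}\le2^{-q-1}J(K\la,\rho_2)+Cd^{-q}.
\end{equation}
Let $k\ge2^{n+2}M$. For $i=0,1,\dots$ we apply \eqref{step} with
\[
\la=K^ik,\qquad\rho_1=2-2^{-i-1},\qquad\rho_2=2-2^{-i-2}.
\]
Here $d=2^{-i-2}$, and \eqref{level} holds because $K\ge2^{(n+2)/2}$. After $j$ steps, using \eqref{JD} and $K^\ep\le2$, we arrive at
\begin{align*}
J(k,\tfrac32)&\le2^{-(q+1)j}J(K^jk,2)+C\sum_{i=0}^{j-1}2^{-(q+1)i}2^{q(i+2)}\\
&\le2^{-qj}k^\ep Y+2^{2q+1}C.
\end{align*}
Letting $j\to\infty$ gives $J(k,\frac32)\le2^{2q+1}C$. The claim follows by monotone convergence as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem_cacc}
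If $\de\in(\de_0,1)$ and $1\le\rho_1<\rho_2\le\frac32$, then
\[
S(\rho_1)+\iint_{Q_{\rho_1}}H(z,|\na u|)\,dz\le cX(\rho_1,\rho_2).
\]
\end{lemma}

\begin{proof}
Let $\la\to\infty$ through the integers in Lemma~\ref{lem_level}. We have $e(\la)\to0$ by \eqref{error}, and
\[
D(\la,\rho_2)\le\iint_{Q_{3/2}\cap\{|\na u|>\la\}}H(z,|\na u|)\,dz\to0
\]
by Lemma~\ref{lem_finite}. On the left-hand side, $J(\la,\rho_1)$ increases to $\iint_{Q_{\rho_1}}H(z,|\na u|)\,dz$. Finally, by \eqref{conv}, for a.e.\ $\tau\in I_{\rho_1}$,
\[
\lim_{\la\to\infty}2\Phi_\la(\tau)=\|v(\tau)\|_2^2\ge\int_{B_{\rho_1}}|u(\tau)-(u(\tau))_{B_{\rho_1}}|^2\,dx,
\]
because $\eta=1$ in $Q_{\rho_1}$ and the mean value is the nearest constant in $L^2(B_{\rho_1})$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Take $\de_0$ from \eqref{delta0}, so that $2-q(1-\de_0)\ge\frac32$. Choose $R_0$ and rescale as in Section~\ref{sec_setup}. The function
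\[
\mathcal E(\rho)=S(\rho)+\iint_{Q_\rho}H(z,|\na u|)\,dz
\]
is bounded on $[1,\frac32]$ by Lemma~\ref{lem_finite}. For $1\le\rho_1<\rho_2\le\frac32$, Lemma~\ref{lem_cacc}, Lemma~\ref{lem_interp} and Young's inequality give
\[
\mathcal E(\rho_1)\le\frac{cY\mathcal E(\rho_2)^{\ep/2}}{(\rho_2-\rho_1)^q}+cW\le\frac12\mathcal E(\rho_2)+\frac{cY^{\frac2{2-\ep}}}{(\rho_2-\rho_1)^{2q}}+cW.
\]
The constants do not depend on $\ep$, since $\ep\le\frac12$. Lemma~\ref{lem_iter} now yields
\[
\iint_{Q_1}H(z,|\na u|)\,dz\le cY^{\frac2{2-\ep}}+cW.
\]
We insert \eqref{Y} and note that
\[
\frac2{2-\ep}=1+\frac{q(1-\de)}{2-q(1-\de)}\ge1.
\]
This gives \eqref{main_est} on $Q_1$ with $c=c(\data,\|a\|_{L^\infty(\Om_T)})$. Scaling back completes the proof. \qed

\end{document}
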